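# Error control for hyperbolic systems: Recovering efficiency through filtering

Claude

*Autonomous unpublished manuscript*

## Abstract

The relative entropy method gives computable upper bounds for the error of Discontinuous Galerkin (DG) approximations to nonlinear systems of conservation laws. It requires a Lipschitz reconstruction of the numerical solution, and most reconstructions produce bounds that decay more slowly than the error. Optimal order has been established in one dimension for particular numerical fluxes, but a provably efficient estimator in several dimensions has been missing. In this paper we obtain one from a Smoothness-Increasing Accuracy-Conserving (SIAC) filter with scaling $H\ge h^{k/(k+1)}$, where $h$ is the mesh size and $k\ge1$ the polynomial degree. The estimator is a guaranteed upper bound for the $L^2$ error. Under a computable Lipschitz-type condition, it is also a lower bound, up to a constant and the oscillation of the initial data. This holds in any dimension, on unstructured quasi-uniform meshes, and for every consistent, conservative, Lipschitz numerical flux. For smooth solutions, wider kernels make the estimator asymptotically exact. We also show that the exponent $k/(k+1)$ is sharp, and extend the efficiency estimate to explicit Runge–Kutta schemes.

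# 1 Introduction

This paper establishes two-sided a posteriori error estimates for Discontinuous Galerkin (DG) approximations of *multi-dimensional* systems of conservation laws. An estimator is called reliable if it bounds the error from above, and efficient if it is in turn bounded by a multiple of the error, up to oscillation of the data. For systems, reliability comes from the relative entropy method of Dafermos and DiPerna [5, 8]: one builds a Lipschitz reconstruction of the DG solution and measures its residual. Efficiency is harder. The residual contains a derivative, which costs a factor $h^{-1}$, and a hyperbolic equation has no smoothing with which to recover it.

In one dimension, Giesselmann, Makridakis and Pryer [11] avoided this loss with a reconstruction adapted to the numerical flux. Dedner and Giesselmann [6] extended the approach to fully discrete schemes. They showed that their reconstructions have optimal order only for a restricted class of fluxes, and left open whether a different reconstruction could handle fluxes of Lax–Friedrichs type. Extensions to Cartesian meshes do not in general retain the optimal order; see the discussion in [10]. For steady linear advection, the guaranteed and efficient $L^2$ estimates of [9] are also proved in one dimension only. Estimators based on local error expansions [1] can be asymptotically exact, but they do not provide guaranteed bounds.

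The closest work is that of Giesselmann, Kwon and Krumscheid [10], to whom the idea of using a Smoothness-Increasing Accuracy-Conserving (SIAC) filter as the reconstruction is due; an elliptic precursor is [7]. They work on Cartesian meshes with kernel scaling $H=h$ and prove an upper bound for the error of the filtered solution. They observe optimal rates numerically and state that they cannot prove efficiency. We use a wider and smoother kernel, and estimate the error of the DG solution itself. For $H\ge h^{k/(k+1)}$, the resulting estimator $\eta$ satisfies

$$
\sup_t\|u-u_h\|\le \sup_t\eta\le C\Big(\sup_t\|u-u_h\|+\|u_0-K_Hu_0\|\Big).
$$

Here $K_H$ is the filter, $u$ is any bounded entropy solution, and $C$ depends on a computable Lipschitz-type constant of $u_h$. No higher regularity of $u$, saturation assumption or a priori convergence rate is used. To our knowledge, this is the first estimate of this kind for nonlinear systems in more than one dimension, and the first for general numerical fluxes in any dimension.

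SIAC filters go back to Bramble and Schatz [2] and Thomée [15], and were applied to DG methods in [3]. Scalings $H\gg h$ have been used to improve accuracy on nonuniform meshes [12]. Our use of Galerkin orthogonality comes from this literature, and our starting formula for the nonlinear term is a commutator identity in the manner of [4]. The main new fact is that *the residual of the filtered solution is bounded by its distance to the unfiltered one*, with no negative power of $h$ or $H$.

Section 2 collects what we need about the scheme and the filter. Section 3 proves the two-sided estimate. Section 4 treats asymptotic exactness and the sharpness of the scaling, and Section 5 treats time discretization. We conclude in Section 6.

# 2 Background

We work on the torus $\Omega=(\mathbb R/2\pi\mathbb Z)^d$. We write $\|\cdot\|$ for the $L^2$ norm and $|\cdot|_j$ for the $W^{j,2}$ seminorm, taken elementwise for piecewise smooth functions. We also set $\|z\|_{j,h}=\sum_{i\le j}h^i|z|_i$.

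## 2.1 The DG Scheme and the Relative Entropy Bound

Consider the system

$$
u_t+\nabla\cdot f(u)=0\quad\text{in }\Omega\times(0,T),\qquad u(0)=u_0. \tag{1}
$$

The flux $f=(f_1,\dots,f_d)$ is smooth on an open set $\mathcal U\subset\mathbb R^m$. We assume that (1) has a smooth entropy $S$ with $D^2S>0$, so that the matrices $D^2S\,Df_i$ are symmetric. By an entropy solution we mean a weak solution, weakly continuous in time, with $\int S(u(t))\le\int S(u_0)$ for all $t$.

As in [6, 11], **the exact solution, the numerical solution and its reconstruction are assumed to take values in a compact convex set** $\mathcal D\subset\mathcal U$. After changing $f$ outside a neighbourhood of $\mathcal D$, we may assume that it is defined on $\mathbb R^m$ with bounded derivatives of every order.

The mesh consists of convex polytopes $\omega$ of diameter at most $h\le1$, each containing a ball of radius $\sigma h$. Hanging nodes are allowed. For $k\ge1$, let $V_h$ be the space of piecewise polynomials of total degree at most $k$, or of degree at most $k$ in each Cartesian variable. Let $\Pi$ be the $L^2$ projection onto $V_h$.

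The numerical flux $\hat f(a,b,n)$ is Lipschitz in $(a,b)$, uniformly in $n$, with $\hat f(a,a,n)=f(a)n$ and $\hat f(a,b,n)=-\hat f(b,a,-n)$. For piecewise smooth $\chi$, put

$$
B(v,\chi)=\sum_\omega\Big(-\int_\omega f(v):\nabla\chi+\int_{\partial\omega}\hat f(v^-,v^+,n)\cdot\chi^-\Big),
$$

where $-$ and $+$ denote interior and exterior traces. Define $L_hv\in V_h$ by $(L_hv,\chi)=B(v,\chi)$ for all $\chi\in V_h$. The DG solution satisfies

$$
\partial_tu_h+L_hu_h=0,\qquad u_h(0)\in V_h, \tag{2}
$$

and its error is $e=u-u_h$.

For a smooth map $F$, write $F(a|b)=F(a)-F(b)-DF(b)(a-b)$. Choose constants such that $0<\lambda_-\le D^2S\le\lambda_+$ and $|f(a|b)|\le M|a-b|^2$ on $\mathcal D$, and let $\mu=\lambda_+/\lambda_-$.

**Lemma 2.1** (Dafermos [5], DiPerna [8]). *Let $u$ be an entropy solution. Let $w$ be Lipschitz with values in $\mathcal D$, and set $R=w_t+\nabla\cdot f(w)$. Then*

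$$
\|(u-w)(t)\|\le \mathcal B[w](t):=\mu\exp\Big(\mu M\int_0^t\|\nabla w\|_\infty\Big)\Big(\|u_0-w(0)\|+\int_0^t\|R\|\Big).
$$

*Proof.* Testing (1) with $DS(w)$, and using the entropy inequality and the symmetry of $D^2S\,Df_i$, gives

$$
\int_\Omega S(u|w)\Big|_0^t\le-\int_0^t\!\!\int_\Omega\Big((u-w)\cdot D^2S(w)R+\sum_i\partial_iw\cdot D^2S(w)f_i(u|w)\Big).
$$

Hence $y^2=2\lambda_-^{-1}\int S(u|w)\ge\|u-w\|^2$ satisfies

$$
y(t)^2\le\mu\|u_0-w(0)\|^2+2\mu\int_0^t\big(\|R\|y+M\|\nabla w\|_\infty y^2\big).
$$

Gronwall's inequality completes the proof. □

We will use the Gagliardo–Nirenberg and Moser inequalities [14, Ch. 13]. On the torus, for $1\le i\le j$, they read

$$
\|D^iz\|_{L^{2j/i}}\le C\|z\|_\infty^{1-i/j}|z|_j^{i/j},\qquad |f(z)|_j\le C(\|z\|_\infty)\,|z|_j. \tag{3}
$$

## 2.2 SIAC Filters

Fix an even integer $r\ge k+2$ and an integer $\ell\ge r+1$. The univariate kernel $K_1$ is the symmetric combination of $r-1$ B-Splines of order $\ell$ with Fourier transform

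$$
\widehat K_1(\xi)=\Big(\frac{\sin(\xi/2)}{\xi/2}\Big)^{\ell}P\big(\sin(\xi/2)\big),
$$

where $P$ is the Taylor polynomial of degree $r-2$ of $(\arcsin s/s)^\ell$; see [2, 15]. We set

$$
K(y)=\prod_{i=1}^dK_1(y_i),\qquad K_Hv(x)=\int K(y)v(x-Hy)\,dy,\qquad G_H(v)=\|v-K_Hv\|.
$$

Throughout, $h\le H\le1$. The kernel $K$ is even and supported in a cube $Q$. It has unit mass and vanishing moments of orders $1,\dots,r-1$. Its derivatives of order less than $\ell$ are bounded, and those of order $\ell$ are finite measures.

**Lemma 2.2.** *We have $|\widehat K(\xi)|\le\min(1,C|\xi|^{-\ell})$ and*

$$
c\min(1,|\xi|)^r\le1-\widehat K(\xi)\le C\min(1,|\xi|)^r. \tag{4}
$$

*Consequently $\|K_Hv\|\le\|v\|$, $G_H(v)\le CH^r|v|_r$, and*

$$
H^j|K_Hv|_j\le C\|v\|\quad(j\le\ell),\qquad H^j|K_Hv|_j\le CG_H(v)\quad(r\le j\le\ell). \tag{5}
$$

*Proof.* All even Taylor coefficients of $(\arcsin s/s)^\ell$ are positive. Therefore $0<\widehat K_1(\xi)<1$ for $0<|\xi|\le\pi$, and $1-\widehat K_1$ vanishes to order exactly $r$ at the origin. If $|\xi|>\pi$ and $\xi'\in[-\pi,\pi]$ is congruent to $\xi$ modulo $2\pi$, then

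$$
|\widehat K_1(\xi)|=|\xi'/\xi|^\ell\,\widehat K_1(\xi')\le(\pi/|\xi|)^\ell .
$$

Thus $1-|\widehat K_1(\xi)|\ge c\min(1,|\xi|)^r$. In $d$ dimensions, the decay and the lower bound follow from the factor with the largest $|\xi_i|$. The upper bound follows from the vanishing moments. Plancherel's identity gives the remaining claims. □

# 3 The Filtered Estimator

We first define the estimator, together with the quantity that controls its efficiency.

**Definition 3.1** (*Filtered estimator*). *For the reconstruction $w=K_Hu_h$, set*

$$
\eta(t)=\|(u_h-w)(t)\|+\mathcal B[w](t),\qquad \operatorname{osc}=\|u_0-K_Hu_0\|.
$$

**Definition 3.2** (*Lipschitz constant at scale $H$*). *Set*

$$
\mathcal M_Hz(x)=\Big(\int_Q|z(x-Hy)|^2dy\Big)^{1/2},\qquad
\Lambda_H(v)=\frac1H\sup_x\min_{c\in\mathbb R^m}\mathcal M_H(v-c)(x).
$$

Note that $\|\mathcal M_Hz\|=|Q|^{1/2}\|z\|$, and that $\Lambda_H$ is a seminorm with

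$$
\Lambda_H(v)\le C\min\big\{\|\nabla v\|_\infty,\ H^{-1}\|v\|_\infty,\ H^{-1-d/2}\|v\|\big\}. \tag{6}
$$

Since $K_H$ preserves constants, the Cauchy–Schwarz inequality gives

$$
\mathcal M_H\big(v-K_Hv(x)\big)(x)\le CH\Lambda_H(v),\qquad
\|D^jK_Hv\|_\infty\le CH^{1-j}\Lambda_H(v)\quad(1\le j<\ell). \tag{7}
$$

From now on, $C$ may depend on $d,m,k,r,\ell,\sigma,f,\hat f,S,\mathcal D,T$ and on a bound $\Lambda$ for $\Lambda_H$. It never depends on $h$ or $H$.

By (2), the residual of $w=K_Hu_h$ is $R=\mathcal R_H(u_h)$, where

$$
\mathcal R_H(v)=\nabla\cdot f(K_Hv)-K_HL_hv.
$$

We split it into the commutator

$$
\mathcal C_H(v)=\nabla\cdot\big(f(K_Hv)-K_Hf(v)\big)
$$

and a remainder that is controlled by Galerkin orthogonality.

## 3.1 Commuting the filter with the flux

**Lemma 3.1.** *If $v\in L^\infty$ and $\Lambda_H(v)\le\Lambda$, then $\|\mathcal C_H(v)\|\le CG_H(v)$.*

*Proof.* Since $\int\partial_iK=0$,

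$$
\mathcal C_H(v)(x)=-\frac1H\sum_i\int\partial_iK(y)\,f_i\big(v(x-Hy)\,\big|\,K_Hv(x)\big)\,dy. \tag{8}
$$

Let $w=K_Hv$. By (6) and (7), $\|\nabla w\|_\infty+\Lambda_H(w)\le C$. The derivatives of $f(a|b)$ in $a$ and $b$ are $O(|a-b|)$, so

$$
|f(a|b)-f(a'|b')|\le C\big(|a-b|+|a'-b'|\big)\big(|a-a'|+|b-b'|\big).
$$

Using this in (8), with the Cauchy–Schwarz inequality and (7), we get $|\mathcal C_H(v)-\mathcal C_H(w)|\le C\mathcal M_H(v-w)$ pointwise. Hence

$$
\|\mathcal C_H(v)-\mathcal C_H(w)\|\le CG_H(v).
$$

It remains to treat $w\in W^{r+1,\infty}$. Put $\Phi(s)=f(K_sw)-K_sf(w)$ for $0\le s\le H$. The vanishing moments give $\Phi^{(j)}(0)=0$ for $j<r$, and therefore

$$
\|\mathcal C_H(w)\|=\|\nabla\cdot\Phi(H)\|\le H^r\sup_{s\le H}\|\nabla\cdot\Phi^{(r)}(s)\|.
$$

Expand $\nabla\cdot\Phi^{(r)}$ by the chain rule. The terms in which all $r+1$ derivatives fall on a single factor combine to

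$$
\sum_i\int K(y)\big[Df_i(K_sw(x))-Df_i(w(x-sy))\big](-y\cdot\nabla)^r\partial_iw(x-sy)\,dy.
$$

The bracket is $O(H)$, so this expression has norm at most $CH|w|_{r+1}$.

Every other term is, up to averaging over translations, a bounded function times a product of $n\ge2$ derivatives $D^{\alpha_j}\nabla w$, with $\sum_j|\alpha_j|=r+1-n\le r-1$. Hölder's inequality and (3), applied to $\nabla w$, bound its norm by $C\|\nabla w\|_\infty^{n-1}|\nabla w|_{r+1-n}$. By Poincaré's inequality this is at most $C|w|_r$. Thus, by (5),

$$
\|\mathcal C_H(w)\|\le C\big(H^r|w|_r+H^{r+1}|w|_{r+1}\big)\le CG_H(v).\qquad\square
$$

## 3.2 Bounding the residual by the filter correction

The next lemma uses an argument familiar from lower bounds for piecewise polynomial approximation [13].

**Lemma 3.2.** *For $v\in V_h$ and $w\in W^{r,2}(\Omega)$,*

$$
\|v-w\|_{1,h}+h^{k+1}|w|_{k+1}+h^{k+2}|w|_{k+2}\le C\big(\|v-w\|+h^r|w|_r\big).
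$$

*Proof.* The Bramble–Hilbert lemma gives a piecewise polynomial $\pi$ of degree $r-1$ with $\|w-\pi\|_{r,h}\le Ch^r|w|_r$. The inverse inequality for $v-\pi$ then yields

$$
\|v-w\|_{r,h}\le C\big(\|v-w\|+h^r|w|_r\big).
$$

For $j=k+1,k+2$, we have $\partial_i^jw=\partial_i^j(w-v)$ on each element. By Plancherel's identity, $|w|_j\le C\sum_i\|\partial_i^jw\|$, and the claim follows. □

The two scales enter through the ratio

$$
\kappa=h^k/H^{k+1}.
$$

**Lemma 3.3.** *Let $v\in V_h$ take values in $\mathcal D$. Then*

$$
\|\mathcal R_H(v)-\mathcal C_H(v)\|\le C\kappa\,G_H(v), \tag{9}
$$

$$
\|L_hv-\nabla\cdot f(K_Hv)\|\le Ch^{-1}G_H(v). \tag{10}
$$

*In particular, if $\kappa\le1$ and $\Lambda_H(v)\le\Lambda$, then*

$$
\|\mathcal R_H(v)\|\le CG_H(v). \tag{11}
$$

*Proof.* Write $w=K_Hv$, $g=v-w$ and $G=G_H(v)$. Lemma 3.2, (5) and (3) give

$$
\|g\|_{1,h}\le CG,\qquad \|(I-\Pi)\nabla\cdot f(w)\|\le Ch^{k+1}|w|_{k+2}\le Ch^{-1}G. \tag{12}
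$$

Integration by parts shows that

$$
B(v,\chi)-(\nabla\cdot f(w),\chi)=\sum_\omega\Big(-\int_\omega(f(v)-f(w)):\nabla\chi+\int_{\partial\omega}(\hat f-f(w)n)\cdot\chi^-\Big).
$$

Since $w$ is continuous, $|\hat f-f(w)n|\le C(|g^-|+|g^+|)$. The trace inequality and (12) therefore give

$$
|B(v,\chi)-(\nabla\cdot f(w),\chi)|\le Ch^{-1}G\,\|\chi\|_{1,h}. \tag{13}
$$

Taking $\chi\in V_h$, and using the inverse inequality and (12), proves (10).

Now let $\psi$ be smooth and set $\phi=K_H\psi$. The face terms in $B(v,\phi)$ cancel, and $K_H$ is self-adjoint. Hence

$$
(\mathcal R_H(v)-\mathcal C_H(v),\psi)=-(f(v),\nabla\phi)-(L_hv,\phi)=B(v,\phi-\Pi\phi). \tag{14}
$$

The function $\chi=\phi-\Pi\phi$ is orthogonal to $V_h$, and

$$
\|\chi\|_{1,h}\le Ch^{k+1}|\phi|_{k+1}\le C(h/H)^{k+1}\|\psi\|.
$$

By (12) and (13), the right-hand side of (14) is at most $C\kappa G\|\psi\|$ in modulus. This proves (9), and (11) follows from Lemma 3.1. □

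We can now state the main result.

**Theorem 3.1.** *Let $u$ be an entropy solution of (1), and let $u_h$ solve (2). Then $\|e(t)\|\le\eta(t)$ for all $t\le T$. If, in addition,*

$$
h^{k/(k+1)}\le H\le1\qquad\text{and}\qquad\sup_{t\le T}\Lambda_H(u_h(t))\le\Lambda, \tag{15}
$$

*then*

$$
\eta(t)\le\|e(t)\|+C\Big(\operatorname{osc}+\|e(0)\|+\int_0^t\|e(s)\|\,ds\Big). \tag{16}
$$

*Proof.* Write $b(t)=\mathcal B[w](t)$. Lemma 2.1 and the triangle inequality give

$$
\big|\,\|e(t)\|-G_H(u_h(t))\,\big|\le b(t). \tag{17}
$$

Hence $\|e\|\le\eta\le\|e\|+2b$. Under (15), we have $\kappa\le1$, and $\|\nabla w\|_\infty\le C$ by (7). Thus (11) and (17) imply

$$
b(t)\le C\Big(\|u_0-w(0)\|+\int_0^tG_H(u_h)\Big)\le C\Big(\operatorname{osc}+\|e(0)\|+\int_0^t(\|e\|+b)\Big).
$$

Gronwall's inequality removes $b$ from the right-hand side. □

**Remark 3.1.** Condition (15) can be checked from the computed solution. By (6), its second part holds if $u$ is Lipschitz and either $\|e\|_\infty\le CH$ or $\|e\|\le CH^{1+d/2}$. For $H=h^{k/(k+1)}$ and $d\le4$, convergence at the usual rate $h^{k+1/2}$ is enough. In any dimension, an arbitrary algebraic rate is enough if $H=h^\theta$ with $\theta$ small.

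**Remark 3.2.** Let $u_0\in W^{r,2}$ be nonconstant, so that $|u_0|_{k+1}>0$. Lemma 3.2, with $v=u_h(0)$ and $w=u_0$, shows that for small $h$

$$
E_h:=\sup_{t\le T}\|e(t)\|\ge c\,h^{k+1}. \tag{18}
$$

If $H=h^\theta$ and $r\theta>k+1$, then $\operatorname{osc}=O(H^r)=o(E_h)$. Under (15), we then have $E_h\le\sup_t\eta\le CE_h$, whatever the actual convergence rate is.

**Remark 3.3.** For symmetric linear systems with constant coefficients, $M=0$ and $\mathcal C_H=0$. The condition on $\Lambda_H$ is then unnecessary.

# 4 The Role of the Kernel Scaling

We now examine both sides of the threshold $H=h^{k/(k+1)}$. In this section, constants may also depend on $u$.

## 4.1 Recovering the exact error

Above the threshold, the factor $\kappa$ in (9) tends to zero. To show that the commutator is also negligible, we compare two scalings.

**Lemma 4.1.** *Let $H'=\varepsilon H$ with $\varepsilon\le1$, and let $v\in L^\infty$ satisfy $\Lambda_{H'}(v)\le\Lambda$. Then $\Lambda_H(v)\le C$ and*

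$$
\|\mathcal C_H(v)\|\le C\big(G_H(K_{H'}v)+\varepsilon\,G_H(v)\big),
$$

*with $C$ independent of $\varepsilon$.*

*Proof.* Let $v'=K_{H'}v$ and $g=v-v'$. By (7), $\|\nabla v'\|_\infty\le C$ and $\|\mathcal M_{H'}g\|_\infty\le CH'$. Covering $HQ$ by $C\varepsilon^{-d}$ translates of $H'Q$ gives $\|\mathcal M_Hg\|_\infty\le CH'$. In particular, $\Lambda_H(v)\le C$.

Lemma 3.1 gives $\|\mathcal C_H(v')\|\le CG_H(v')$. To compare $v$ with $v'$, insert

$$
f(a+\gamma\,|\,b+\beta)-f(a|b)=\big(Df(a)-Df(b)\big)\gamma+O\big(|a-b||\beta|+|\gamma|^2+|\beta|^2\big)
$$

into (8). We find that

$$
|\mathcal C_H(v)-\mathcal C_H(v')|(x)\le\Big|\int\varphi_x(y)g(x-Hy)\,dy\Big|+C|K_Hg(x)|+C\varepsilon\mathcal M_Hg(x), \tag{19}
$$

where

$$
\varphi_x(y)=\frac1H\sum_i\partial_iK(y)\big[Df_i(v'(x-Hy))-Df_i(K_Hv'(x))\big].
$$

By (4), $\|g\|\le CG_H(v)$, which takes care of the last term in (19).

For the other two, write $g=z_0+H\nabla\cdot z$, with $z_0=(1-H^2\Delta)^{-1}g$ and $z=-H\nabla z_0$. The functions $\varphi_x$ and $K$ are supported in $Q$ and uniformly Lipschitz. After integration by parts, both terms are therefore at most $C(\mathcal M_Hz_0+\mathcal M_Hz)(x)$. Finally, (4), Plancherel's identity and the inequality

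$$
\min(1,\varepsilon t)^r\le\varepsilon(1+t)\min(1,t)^r,\qquad t\ge0,
$$

give $\|z_0\|+\|z\|\le C\varepsilon G_H(v)$. □

**Theorem 4.1.** *Let $u\in L^\infty(0,T;W^{r,2})$, with $u_0$ nonconstant, and take $u_h(0)=\Pi u_0$. Let*

$$
\frac{k+1}r<\theta<\theta'\le\frac k{k+1},
$$

*and suppose that $\Lambda_{h^{\theta'}}(u_h(t))\le\Lambda$ for all $t$ and $h$. Then, for $H=h^\theta$,*

$$
\sup_{t\le T}\big(\eta(t)-\|e(t)\|\big)=o(E_h)\qquad\text{as }h\to0.
$$

*In particular, the guaranteed bound is asymptotically exact: $\sup_t\eta/E_h\to1$.*

*Proof.* Fix $n\ge1$, and for $0\le j\le n$ put

$$
H_j=h^{\theta+j(\theta'-\theta)/n},\qquad b_j=\mathcal B[K_{H_j}u_h].
$$

Lemma 4.1 gives $\Lambda_{H_j}(u_h)\le C$, independently of $j$ and $n$. By (7), the values of $K_{H_j}u_h$ lie within $CH$ of $\mathcal D$. For small $h$, Lemma 2.1 thus applies to all these functions on one fixed compact convex neighbourhood of $\mathcal D$. We use the constants $\mu,M$ of that neighbourhood, which can only increase $b_0$.

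By (18), $G_{H_j}(u)\le CH^r=o(E_h)$, uniformly in time. Consequently

$$
G_{H_j}(u_h)\le2E_h+o(E_h),\qquad G_{H_j}(K_{H_{j+1}}u_h)\le2b_{j+1}+o(E_h).
$$

Since $e(0)$ is orthogonal to $V_h$, we have $(K_{H_j}e(0),\psi)=(e(0),(I-\Pi)K_{H_j}\psi)$. It follows that

$$
\|K_{H_j}e(0)\|\le C(h/H_j)^{k+1}E_h=o(E_h).
$$

For $j<n$, both $h^kH_j^{-k-1}$ and $H_{j+1}/H_j$ tend to zero. Hence (9) and Lemma 4.1 give

$$
b_j(t)\le o(E_h)+C\int_0^tb_{j+1}(s)\,ds,
$$

while (11) gives $b_n\le CE_h$ for small $h$. The constant $C$ is independent of $n$. Iterating, we obtain

$$
\limsup_{h\to0}\frac{b_0(T)}{E_h}\le C\,\frac{(CT)^n}{n!}.
$$

Let $n\to\infty$, and recall that $0\le\eta-\|e\|\le2b_0(T)$. □

**Remark 4.1.** On every measurable subset of $\Omega$, the $L^2$ norms of $e$ and $u_h-K_Hu_h$ differ by at most the computable number $\mathcal B[K_Hu_h]$. Under the hypotheses of Theorem 4.1, the filter correction therefore also locates the error, up to $o(E_h)$.

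## 4.2 Losing efficiency with narrower kernels

**Theorem 4.2.** *Consider $u_t+u_x=0$ with $u_0=\sin x$ and the upwind flux. Let $H=h^\theta$, with $k/(k+1)<\theta\le1$. For every small $h$, there are a mesh with cell lengths in $[h/4,h]$ and an initial approximation such that*

$$
E_h\le Ch^{k+1},\qquad \eta(T)\ge c\,\kappa\,h^{k+1}.
$$

*Since $\kappa\to\infty$, estimate (16) fails whenever $r\theta\ge k+1$.*

*Proof.* Let $N=\lfloor\delta/H\rfloor$, with $0<\delta<1$ to be fixed below, and let $n=\lceil\pi/(Nh)\rceil$. Split $\Omega$ into $2N$ equal intervals, and divide these alternately into $n$ and $2n$ equal cells. Let $\rho(x)$ be the length of the cell containing $x$. Then $\rho^{2k+1}$ is a square wave with frequencies in $N\mathbb Z$, and its Fourier coefficients at $\pm N$ have modulus at least $ch^{2k+1}$.

Let $P^-$ be the Gauss–Radau projection, which on each cell preserves the moments of degree less than $k$ and the value at the right endpoint. Take $u_h(0)=P^-u_0$. Since $L_hP^-u=\Pi u_x$, the function $\zeta=u_h-P^-u$ solves

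$$
\zeta_t+L_h\zeta=(\Pi-P^-)u_t,\qquad\zeta(0)=0.
$$

We have $(L_hv,v)\ge0$. Applying the energy estimate to this equation and to its time derivative gives

$$
\|\zeta\|+\|\zeta_t\|+\|L_h\zeta\|\le Ch^{k+1}.
$$

In particular, $E_h\le Ch^{k+1}$.

Write $I_j=(x_j,x_{j+1})$, $h_j=|I_j|$ and $[v]_j=v(x_j^+)-v(x_j^-)$. Then

$$
B(v,\chi)=\sum_j\Big(\int_{I_j}v_x\chi+[v]_j\chi(x_j^+)\Big).
$$

Testing with the Legendre polynomial of degree $k$ on each cell shows that $\sum_j|[\zeta]_j|\le C\|L_h\zeta\|\le Ch^{k+1}$.

Let $\psi(x)=\exp(\mathrm i(N+1)x)$. Taylor expansion gives

$$
[P^-u]_j=c_1h_j^{k+1}\partial_x^{k+1}u(x_j)+O(h^{k+2}),
$$

$$
(\psi-\Pi\psi)(x_j^+)=c_2h_j^{k+1}\psi^{(k+1)}(x_j)+O\big((hN)^{k+2}\big).
$$

Here $c_1c_2\ne0$, because the right Radau and Legendre polynomials of degree $k+1$ do not vanish at the left endpoint. The volume terms in $B(u_h,\psi-\Pi\psi)$ vanish by orthogonality, so

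$$
B(u_h,\psi-\Pi\psi)=c_1c_2\int_\Omega\rho^{2k+1}\,\partial_x^{k+1}u\;\psi^{(k+1)}\,dx+O(h^{2k+2}N^{k+2}).
$$

The product $\partial_x^{k+1}u\,\psi^{(k+1)}$ has the two frequencies $N$ and $N+2$. For $N\ge3$ only the first contributes, and the integral has modulus at least $ch^{2k+1}N^{k+1}$ at every time. Since $hN\le\delta$, it dominates the remainder once $\delta$ is small.

Finally, $\mathcal C_H=0$ and $K_H\psi=\widehat K(H(N+1))\psi$, with $\widehat K(H(N+1))\ge c$. Identity (14) gives $\|R(t)\|\ge c\kappa h^{k+1}$ for all $t$. □

# 5 A note on time discretization

Consider an explicit Runge–Kutta method with $q$ stages and order $p$, and a time step $\tau\le\nu h$. With the weights written as the last row of coefficients, one step reads

$$
U^i=u_h^n-\tau\sum_{j<i}a_{ij}L_hU^j\quad(1\le i\le q+1),\qquad u_h^{n+1}=U^{q+1}.
$$

We filter first, and then use the same method to reconstruct in time.

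**Definition 5.1** (*Space-time reconstruction*). *Let $t_n=n\tau$ and $w^n=K_Hu_h^n$. For $0\le s\le\tau$, define*

$$
Y^i(s)=w^n-s\sum_{j<i}a_{ij}\nabla\cdot f(Y^j(s)),\qquad Y=Y^{q+1},
$$

$$
w(t_n+s)=Y(s)+\frac s\tau\big(w^{n+1}-Y(\tau)\big).
$$

*Set $\eta^n=G_H(u_h^n)+\mathcal B[w](t_n)$ and $e^n=u(t_n)-u_h^n$.*

Constants may now also depend on $\nu$ and on the method.

**Lemma 5.1.** *Suppose that $\ell\ge q+2$ and $\kappa\le1$, and that all stages take values in $\mathcal D$ and satisfy $\Lambda_H(U^i)\le\Lambda$. Then $w$ is Lipschitz, $\|\nabla w\|_\infty\le C$, and its residual satisfies*

$$
\|R(t)\|\le C\big(G_H(u_h^n)+\tau^p|w^n|_{p+1}\big),\qquad t_n<t<t_{n+1}.
$$

The proof applies Lemma 3.3 to each stage and is given in the appendix.

**Theorem 5.1.** *Let $\ell\ge q+2$. Then $\|e^n\|\le\eta^n$ for $t_n\le T$. If the hypotheses of Lemma 5.1 hold at every step, then*

$$
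\eta^n\le\|e^n\|+C\Big(\operatorname{osc}+\|e^0\|+\tau\sum_{j<n}\big(\|e^j\|+\tau^p|w^j|_{p+1}\big)\Big).
$$

*If moreover $p\ge k$ and $u\in L^\infty(0,T;W^{p+1,2})$, then*

$$
\eta^n\le C\Big(\max_{j\le n}\|e^j\|+\operatorname{osc}+\tau^p\sup_t|u(t)|_{p+1}\Big).
$$

*Proof.* Since $w(t_n)=w^n$, Lemma 2.1 gives $|\,\|e^n\|-G_H(u_h^n)|\le b^n$, where $b^n=\mathcal B[w](t_n)$. Thus $\|e^n\|\le\eta^n\le\|e^n\|+2b^n$. By Lemma 5.1,

$$
b^n\le C\Big(\operatorname{osc}+\|e^0\|+\tau\sum_{j<n}\big(\|e^j\|+b^j+\tau^p|w^j|_{p+1}\big)\Big),
$$

and the discrete Gronwall inequality gives the first estimate. For the second, (5) yields $|w^j|_{p+1}\le|u(t_j)|_{p+1}+CH^{-p-1}\|e^j\|$, and $\tau^pH^{-p-1}\le C\kappa$ when $p\ge k$. □

# 6 Conclusions and Future Work

With the scaling $H=h^{k/(k+1)}$, the SIAC filter turns the relative entropy bound into a two-sided error estimate. The result needs neither translation invariance of the mesh nor a special numerical flux. Wider kernels give asymptotic exactness for smooth solutions, and narrower ones lose efficiency on general meshes.

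The analysis assumes periodic boundary conditions and exact integration. At the critical scaling the kernel covers $O(h^{-d/(k+1)})$ elements, and we have not studied the practical cost of evaluating it. For rough initial data, the oscillation term may exceed the error. At a shock, $\Lambda_H$ is unbounded as $h\to0$, so the upper bound remains valid but efficiency is lost. Boundaries, and kernels whose scaling follows a graded mesh, are natural next steps.

# A Completing the proof of Lemma 5.1

Write $G=G_H(u_h^n)$. Since $\kappa\le1$ and $h\le H$, we have

$$
h^jH^{-j-1}\le1\qquad\text{for all }j\ge k. \tag{20}
$$

*The stage residuals.* Let $v$ be a stage. By (10) and (11), $\|(I-K_H)L_hv\|\le Ch^{-1}G_H(v)$. Induction over the stages gives $G_H(U^i)\le CG$. Next, write

$$
\mathcal R_H(v)=(I-K_H)\nabla\cdot f(K_Hv)+K_H\big(\nabla\cdot f(K_Hv)-L_hv\big).
$$

By (3), (5) and (10), $|\mathcal R_H(v)|_{\ell-1}\le C(H^{-\ell}+h^{-1}H^{1-\ell})G$. By (20), this is at most $Ch^{1-\ell}G$. Interpolation with (11) gives

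$$
\|\mathcal R_H(U^i)\|_{\ell-1,h}\le CG. \tag{21}
$$

*Comparing the stages.* The functions $z=K_HU^i$ and $z=Y^i(s)$ are bounded and satisfy

$$
\|D^jz\|_\infty\le Ch^{1-j},\qquad1\le j\le\ell-i. \tag{22}
$$

For $K_HU^i$ this follows from (7). For $Y^i$ it follows by induction on $i$, using the chain rule and $s\le\nu h$. Since $\ell\ge q+2$, we conclude that $w$ is Lipschitz and $\|\nabla w\|_\infty\le C$.

Suppose that $z$ and $z'$ satisfy the bounds in (22) up to order $J$. Write $f(z)-f(z')=\int_0^1Df(z'+t(z-z'))\,dt\,(z-z')$. The Leibniz rule gives

$$
\|\nabla\cdot(f(z)-f(z'))\|_{J-1,h}\le Ch^{-1}\|z-z'\|_{J,h}. \tag{23}
$$

Now

$$
K_HU^i-Y^i(\tau)=\tau\sum_{j<i}a_{ij}\Big[\mathcal R_H(U^j)+\nabla\cdot\big(f(Y^j(\tau))-f(K_HU^j)\big)\Big].
$$

By (21), (23) and induction, $\|K_HU^i-Y^i(\tau)\|_{\ell-i,h}\le C\tau G$. In particular, $\|w^{n+1}-Y(\tau)\|_{1,h}\le C\tau G$. Using (23) with $J=1$, we obtain

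$$
\|R(t_n+s)\|\le\|Z(s)\|+CG,\qquad Z=\partial_sY+\nabla\cdot f(Y). \tag{24}
$$

*The truncation error.* The recursion for $Y^i$ shows that

$$
sZ(s)=\Xi\big(w^n,\,sDw^n,\dots,s^{q+1}D^{q+1}w^n\big),
$$

where $\Xi$ is a smooth function determined by $f$ and the method. By (22), its arguments stay in a bounded set.

The Runge–Kutta order conditions are algebraic identities between elementary differentials, so they apply to the map $y\mapsto-\nabla\cdot f(y)$. They give $Z(s)=O(s^p)$ pointwise for every smooth initial function. Hence $\Xi(z_0,sz_1,\dots,s^{q+1}z_{q+1})=O(s^{p+1})$ for every jet $(z_0,\dots,z_{q+1})$. By Taylor's theorem, this bound is uniform on bounded sets. It follows that, on bounded sets,

$$
|\Xi(z_0,\dots,z_{q+1})|\le C\sum_{j=1}^{p+1}|z_j|^{(p+1)/j}+C\sum_{j=p+2}^{q+1}|z_j|.
$$

Indeed, setting $z_j=0$ for $j>p+1$ changes $\Xi$ by at most the second term. The remaining arguments can be written as $z_j=t^j\tilde z_j$, with $t=\max_{1\le j\le p+1}|z_j|^{1/j}$ and $|\tilde z_j|\le1$.

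By (3), $\big\||D^jw^n|^{(p+1)/j}\big\|\le C|w^n|_{p+1}$ for $1\le j\le p+1$. Since $p\le q$ for an explicit method, interpolation gives

$$
\|Z(s)\|\le C\sum_{j=p+1}^{q+1}\tau^{j-1}|w^n|_j\le C\big(\tau^p|w^n|_{p+1}+\tau^{\ell-1}|w^n|_\ell\big).
$$

The last term is at most $CG$, by (5) and (20). Together with (24), this proves the lemma. □
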